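\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremI}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\fD{{\mathfrak D}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
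\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prim}{Prim}

\title{Classification of solvable $C^*$-algebras\\ and automorphisms of Hardy--Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify solvable $C^*$-algebras of arbitrary length whose spectra satisfy a point-set condition. The condition is automatic when a compact group acts with finitely many orbits on each layer of the spectrum. An ideal-related $KK$-class between two such algebras comes from a stable isomorphism exactly when it is a Morita equivalence on every layer. We also prove a unital version, determine the range of the invariant, and show that homotopic isomorphisms are approximately unitarily equivalent. For the Hardy--Toeplitz algebra of any bounded symmetric domain, we then compute all homotopy groups of the group of automorphisms fixing the Shilov boundary pointwise, and the quotient of that group by the approximately inner automorphisms. For an irreducible domain this quotient is trivial only in rank one.
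\end{abstract}

\section*{Introduction}

The Toeplitz operators with continuous symbols on the Hardy space of a bounded symmetric domain $D$ generate a $C^*$-algebra $\cT(D)$. Upmeier \cite{up} showed that it is {\it solvable} in the sense of Dynin \cite{dyn}. It has a composition series with subquotients $C(T_k)\otimes\cK(H_k)$, $0\le k\le r$, where $r$ is the rank of $D$ and $T_k$ is the manifold of rank-$k$ tripotents. The last of these, $T_r$, is the Shilov boundary $\check S$.

Chirvasitu \cite{chi} proved that $\cT(D)$ determines $D$, and that an automorphism fixing $\check S$ pointwise fixes the whole spectrum. These results say what an isomorphism must preserve. To construct isomorphisms, or to tell apart two that agree on spectra, one needs a classification theory. For the balls, whose Toeplitz algebras have length one, there is the theory of Brown, Douglas and Fillmore \cite{bdf}. We provide such a theory in every length.

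The spectrum $X$ of a solvable algebra is a finite union of Hausdorff layers. We call it {\it saturated} if, for every relatively open subset $W$ of a layer, the points whose closures meet $W$ form an open subset of $X$. This holds for $\cT(D)$, for the function algebras of $q$-deformed compact simply connected Lie groups, and whenever $X$ is finite (see Lemma \ref{le:orbits}). Write $KK(X;-,-)$ for Kirchberg's ideal-related $KK$-theory.

\begin{theoremI}[Theorem \ref{th:class}]
Let $A$ and $B$ be separable solvable $C^*$-algebras with the same saturated spectrum $X$, with finite-dimensional layers. A class $\kappa\in KK(X;A,B)$ is induced by an isomorphism $A\otimes\cK\to B\otimes\cK$ if and only if its restriction to each layer is the class of a Morita equivalence.

Suppose that $A$ and $B$ are unital, and that their top layers are commutative and contain all closed points. Then $\kappa$ is induced by an isomorphism $A\to B$ if and only if, in addition, $\kappa[1]=[1]$.
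\end{theoremI}

For a layer $C(T)\otimes\cK$ with $T$ compact, the restriction of $\kappa$ lies in $K^0(T)$, and the condition is that it be the class of a line bundle. Saturation is a real restriction. It fails for the $C^*$-algebra of the Heisenberg group, and the theorem is false without it (Example \ref{ex:sharp}). Two further results complete the classification.

\begin{theoremI}[Theorems \ref{th:range} and \ref{th:inner}]
Let $X$ be saturated. Let $P$ be a separable nuclear algebra with primitive ideal space $X$, and for each layer choose a $KK$-equivalence, over that layer, from the corresponding subquotient of $P$ to a continuous-trace algebra with that spectrum. These data are realized by a solvable algebra that is $KK(X)$-equivalent to $P$.

Isomorphisms between stable, or unital, solvable algebras with spectrum $X$ are approximately unitarily equivalent if they are homotopic through isomorphisms over $X$.
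\end{theoremI}

In particular, these algebras have no non-trivial deformations with constant spectrum (Corollary \ref{cor:deform}). The first theorem also turns the question of which homeomorphisms lift to automorphisms, raised in \cite{chi} for $\cT(D)$, into a question of $K$-theory. We do not work out the resulting list here. We solve the complementary problem of classifying the lifts of a given homeomorphism.

\begin{theoremI}[Theorem \ref{th:toep}]
Let $D$ be any bounded symmetric domain, of rank $r$, and let $G$ be the group of automorphisms of $\cT(D)$ that fix $\check S$ pointwise. Then
\[
\pi_n(G)\cong\bigoplus_{k=0}^{r-1}K^{-n-1}(T_k)/H^{1-n}(T_k;\bZ)\qquad(n\ge0).
\]
The identity path component of $G$ is the group $\overline{\mathrm{Inn}}$ of approximately inner automorphisms, so that
\[
G/\overline{\mathrm{Inn}}\cong\bigoplus_{k=1}^{r-1}K^1(T_k)/H^1(T_k;\bZ).
\]
For irreducible $D$ this group is infinite when $r\ge2$, and trivial when $r=1$.
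\end{theoremI}

In higher rank there are thus automorphisms that are invisible on the spectrum and in ideal-related $KK$-theory, and yet are not approximately inner.

The classification theorem has several predecessors. Length zero is the theory of continuous-trace algebras \cite{rw}. In length one there are \cite{bdf,voi} and the homogeneous extensions of $C(T)\otimes\cK$ studied by Pimsner, Popa and Voiculescu \cite{ppv}. Homogeneity means that every point of $T$ sees the whole quotient, and this already fails for the intermediate layers of $\cT(D)$. The form of our statement is modelled on Kirchberg's classification of $\mathcal O_\infty$-stable algebras \cite{kir,gabe}, which does not apply to algebras with elementary subquotients. Gabe and Ruiz \cite{gr} proved ideal-related absorption theorems over finite spaces, and used them to classify certain extensions. The method of lifting isomorphisms through an extension comes from R{\o}rdam \cite{ror} and Eilers, Restorff and Ruiz \cite{err}. Dadarlat \cite{dad-aut} computed the homotopy groups of automorphism groups of Kirchberg algebras. For function algebras of quantum groups, invariance under deformation was proved by Giselsson \cite{gis}, by other means.

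Section \ref{se:prel} fixes terminology and states the results we quote. Section \ref{se:abs} proves an absorption theorem over a continuous-trace ideal. Section \ref{se:class} contains the classification and the range theorem, and Section \ref{se:inner} deals with approximate innerness. Section \ref{se:toep} applies all this to $\cT(D)$. Appendix \ref{se:app} evaluates $G/\overline{\mathrm{Inn}}$ for some families of domains.

\section{Preliminaries}\label{se:prel}

\subsection{Point-set topology}

Write $x\to y$, and call $x$ a {\it generization} of $y$, when $y\in\overline{\{x\}}$. The set of generizations of points of $W$ is denoted by $W^\uparrow$. It lies in every open set containing $W$.

\begin{definition}
A {\it layered space} is a second countable $T_0$ space $X$ with open subsets
\[
\emptyset=U_{-1}\subseteq U_0\subseteq\cdots\subseteq U_r=X
\]
whose {\it layers} $T_k=U_k\setminus U_{k-1}$ are locally compact, Hausdorff and of finite covering dimension. It is {\it saturated} if $W^\uparrow$ is open in $X$ for every relatively open subset $W$ of a layer.
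\end{definition}

In a saturated space, $W^\uparrow$ is open as soon as $W$ meets each layer in a relatively open set. A {\it parameter space} is a compact metrizable space $\Lambda$ of finite dimension. If $X$ is saturated then so are $X\setminus U_0$ and $\Lambda\times X$, the latter with layers $\Lambda\times T_k$.

\subsection{$C^*$-algebras}

Apart from algebras of multipliers, all $C^*$-algebras are separable, and all Hilbert modules are countably generated. We write $A^+$ for the algebra obtained by adjoining a new unit, and $\equiv$ for equality modulo compact operators. For a representation $\rho$ on a Hilbert module, $\fD(\rho)$ is the $C^*$-algebra of adjointable operators that commute with the image of $\rho$ modulo compacts.

An algebra {\it over} $X$ is a $C^*$-algebra $A$ with a continuous map $p:\Prim A\to X$. A locally closed set $C\subseteq X$ determines a subquotient $A(C)$, which is an ideal if $C$ is open and a quotient if $C$ is closed.

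\begin{definition}
An algebra $A$ over a layered space $X$ is
\begin{itemize}
\item {\it solvable with spectrum $X$} if $p$ is a homeomorphism and every $A(T_k)$ has continuous trace;
\item {\it basic} if it is solvable with spectrum $X$ and unital, $A(T_r)$ is commutative, and $T_r^\uparrow=X$;
\item {\it admissible} if it is nuclear and every map $p^{-1}(T_k)\to T_k$ is open.
\end{itemize}
\end{definition}

Solvable algebras are of type I, hence admissible. Unlike \cite{dyn}, we allow the layers to have non-trivial Dixmier--Douady classes. We denote by $\Aut_X(A)$ the group of automorphisms over $X$, with the point-norm topology.

\begin{lemma}\label{le:orbits}
Let $A$ be solvable with spectrum $X$. If a compact group acts continuously on $A$ and each layer is a finite union of orbits, then $X$ is saturated.
\end{lemma}
\begin{proof}
Each orbit is compact and open in its layer, and the orbit maps are open. If $\sigma_x$ denotes the irreducible representation at $x$, it follows that $x\mapsto\|\sigma_x(a)\|$ is continuous on each layer.

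Let $W$ be open in a layer. If $x\to y\in W$, then $gx\to gy\in W$ for all $g$ near the identity. So the sets $C_j=T_j\setminus W^\uparrow$ are compact. Let $y\in W^\uparrow$ and $x\in C_j$. Then $y\notin\overline{\{x\}}$, so some $a\ge0$ has $\sigma_x(a)=0$ and $\|\sigma_y(a)\|=1$. The set where $(a-\frac12)_+$ does not vanish is a neighborhood of $y$ that misses a neighborhood of $x$ in $T_j$. By compactness, a finite intersection of such sets misses every $C_j$.
\end{proof}

For the $q$-deformed groups one applies the lemma to the translation action of the maximal torus and the composition series of \cite{nt}.

\subsection{Ideal-related $KK$-theory}

Let $Q$ and $I$ be algebras over $X$. A completely positive map $\pi:Q\to\cL(\cF)$, with $\cF$ a Hilbert $I$-module, is {\it equivariant} if $\pi(Q(U))\cF\subseteq\overline{\cF\cdot I(U)}$ for all open $U$. The groups $KK^*(X;Q,I)$ are defined like Kasparov's, using only equivariant representations \cite{kir,bon,mn,gabe}. We use the following results.

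\begin{itemize}
\item[(K1)] $KK(X;-,-)$ is a triangulated category, and restriction to a locally closed subset of $X$ is a functor on it. An extension $I\to A\to Q$ over $X$ with an equivariant completely positive contractive section gives an exact triangle. Its connecting morphism is the class of the extension in $KK^1(X;Q,I)$. See \cite[\S3]{mn}.

\item[(K2)] Let $I$ be stable. Every element of $KK^1(X;Q,I)$ is the class of a Busby map $\tau:Q\to M(I)/I$ having an equivariant completely positive contractive lift. If two such maps $\tau_1,\tau_2$ have the same class, there are equivariant representations $\pi_j:Q\to\cL(\cF_j)$ and a unitary $I\oplus\cF_1\to I\oplus\cF_2$ that intertwines $\tau_1\oplus\pi_1$ and $\tau_2\oplus\pi_2$ modulo compacts. This is the ideal-related form of Kasparov's theorem \cite{kas}; see \cite{kir,bon} and \cite[\S6]{gr}.

\item[(K3)] Two equivariant representations $\rho\equiv\rho'$ define a class $[\rho,\rho']\in KK(X;Q,I)$. It is additive under direct sums, is invariant under simultaneous unitary conjugation, and satisfies $[\rho,\rho']+[\rho',\rho'']=[\rho,\rho'']$. For a unitary $u\in\fD(\rho)$ put $\langle u,\rho\rangle=[u\rho u^*,\rho]$. Every class has this form. If $\langle u,\rho\rangle=0$, there is an equivariant representation $\rho'$ such that $u\oplus1$ lies in the identity component of the unitary group of $\fD(\rho\oplus\rho')$. This is Paschke duality; see \cite{tho}, and \cite[\S\S3, 5]{sza} for the ideal-related case.

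\item[(K4)] An extension $I\to A\to Q$ of nuclear algebras over $X$ has an equivariant completely positive contractive section if $Q$ is {\it continuous}, meaning that each ideal of $Q$ lies in $Q(U)$ for a smallest open set $U$. This is Gabe's lifting theorem \cite{gabe-lift}.
\end{itemize}

The rules in (K3) show that $\langle u,\rho\rangle=\langle u,\rho'\rangle$ whenever $\rho\equiv\rho'$.

If $X$ is saturated, every admissible algebra is continuous: for an open set $O$ of primitive ideals, the smallest open set containing $p(O)$ is $p(O)^\uparrow$. Admissibility passes to the quotients $A(X\setminus U_k)$. So for admissible $A$, all extensions coming from the filtration give exact triangles.

If $B$ is an algebra over $\Lambda\times X$, with $\Lambda$ a parameter space, then
\begin{equation}\label{eq:adj}
KK(\Lambda\times X;C(\Lambda,A),B)=KK(X;A,B).
\end{equation}
Indeed, cycles for the left side are the $C(\Lambda)$-linear extensions of cycles for the right side.

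The restriction of $\kappa\in KK(X;A,B)$ to $T_k$ is denoted by $\kappa_k$. We call $\kappa$ {\it layerwise Morita} if each $\kappa_k$ is the class of a Morita equivalence over $T_k$. Recall that a Morita equivalence between stable algebras is induced by an isomorphism \cite{rw}.

\subsection{Bounded symmetric domains}\label{subse:bdd}

Realize $D$ as the open unit ball of a Hermitian Jordan triple $Z$. Let $K$ be the identity component of the group of linear automorphisms of $D$, and give $Z$ its canonical $K$-invariant inner product. A tripotent $e$ has a Peirce space $Z_0(e)$, orthogonal to $e$, and $D_e=D\cap Z_0(e)$ is again a bounded symmetric domain. The closure $\overline D$ is the disjoint union of the faces $e+D_e$, and $e+\overline{D_e}$ is the union of the faces of all $f\ge e$. The set $T_k$ of rank-$k$ tripotents is a finite union of $K$-orbits, with $T_0=\{0\}$ and $T_r=\check S$. For all this see \cite[\S\S5, 6]{loos}.

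The algebra $\cT(D)$ is generated by the compressions $T_\varphi$ to $H^2(\check S)$ of multiplication by functions $\varphi\in C(\check S)$. By \cite{up} (see also \cite[\S2]{chi}), its irreducible representations are indexed by the tripotents and are given by
\[
\sigma_e:\cT(D)\twoheadrightarrow\cT(D_e),\qquad\sigma_e(T_\varphi)=T_{\varphi(e+\,\cdot\,)}.
\]
We have $\sigma_e\to\sigma_f$ exactly when $e\le f$. The algebra is solvable with layers $C(T_k)\otimes\cK(H_k)$, the bottom one being the compact operators and the top one $C(\check S)$. The group $K$ acts on $\cT(D)$, compatibly with its action on tripotents. So $\cT(D)$ is basic, and its spectrum is saturated by Lemma \ref{le:orbits}.

\section{Absorption}\label{se:abs}

In this section $A$ is a stable $C^*$-algebra, and $I\subseteq A$ is an ideal of continuous trace with finite-dimensional spectrum $T$. Let $\iota:A\to M(I)$ and $q:A\to Q=A/I$ be the natural maps. For $t\in T$, let $H_t$ be the space of the corresponding representation of $I$. An operator $m$ on a Hilbert $I$-module $\cF$ induces an operator $m(t)$ on $\cF\otimes_IH_t$.

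Call a representation $\pi:A\to\cL(\cF)$ {\it subordinate} if $\pi(a)(t)=0$ whenever $\iota(a)(t)$ is compact. For example, let $A$ be solvable with spectrum $X$, let $I=A(U_0)$, and let $\pi$ be an equivariant representation of $Q$. If $\iota(a)(t)$ is compact, then $a\in I+A(X\setminus\overline{\{t\}})$. Hence $\pi q$ is subordinate.

\begin{theorem}\label{th:abs}
For every subordinate representation $\pi:A\to\cL(\cF)$ there is a unitary $V:I\oplus\cF\to I$ with $V(\iota\oplus\pi)V^*\equiv\iota$.
\end{theorem}

We extend $\iota$ and $\pi$ unitally to $A^+$. Subordination persists, because a stable algebra has no non-zero unital quotient, so that $1+\iota(a)(t)$ is never compact. The proof follows Arveson's proof of Voiculescu's theorem \cite{arv}, once the following lemma is available.

\begin{lemma}\label{le:local}
Let $\pi:A\to M(I)$ be subordinate. Let $\xi\in I$, let $F\subset A^+$ and $F'\subset I$ be finite, and let $\varepsilon>0$. There is $v\in I$ with
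\[
\|v^*\iota(a)v-\xi^*\pi(a)\xi\|<\varepsilon\quad(a\in F),\qquad\|gv\|<\varepsilon\quad(g\in F').
\]
\end{lemma}
\begin{proof}
We may assume that $F=F^*$, and that $\xi$ and the elements of $F$ are contractions. Since $I$ has continuous trace, we may also assume that $\xi$ vanishes off a compact set $C$ and that all $\xi(t)$ have rank at most some $n$. Embed $C$ in $\bR^m$ and put $M=3^m$. Choose $\delta>0$ with $(2M+1)\delta<\varepsilon$, and an integer $N>2nM|F|/\delta^2$.

{\bf Step 1: Many local solutions.} Fix $t_0\in C$, and let $e$ be the range projection of $\xi(t_0)$. The map $a\mapsto e\pi(a)(t_0)e$ factors through the image of $A^+$ in the Calkin algebra of $H_{t_0}$. By Glimm's lemma \cite[Lemma II.5.2]{dav}, it is the pointwise limit of the maps $w^*\iota(\cdot)(t_0)w$ along a weakly null sequence of isometries $w:eH_{t_0}\to H_{t_0}$. Pick $N$ terms of this sequence, late enough and far enough apart, and lift them to contractions $w_1,\dots,w_N\in I$. On a neighborhood $O(t_0)$ of $t_0$ we then have
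\[
\|\xi^*w_i^*\iota(a)w_i\xi-\xi^*\pi(a)\xi\|<\delta,\qquad\|gw_i\|<\delta,\qquad\|w_i^*w_j\|<1/N\quad(i\ne j),
\]
for $a\in F$ and $g\in F'$. Call the elements $w_i\xi$ the {\it candidates} for $O(t_0)$.

The last estimate gives $\|\sum_iw_iw_i^*\|\le2$ on $O(t_0)$. If $t\in O(t_0)$ and $y$ is a contraction on $H_t$ of rank at most $n$, then
\[
\sum_i\|w_i(t)^*y\|^2\le\sum_i\operatorname{Tr}\big(y^*w_i(t)w_i(t)^*y\big)\le2n.
\]
So at most $2n/\delta^2$ of the $N$ candidates $v$ satisfy $\|v(t)^*y\|\ge\delta$.

{\bf Step 2: Patching.} Cover $C$ by finitely many sets $O(t_0)$. Only finitely many candidates are now involved. Slightly enlarging the cubes of a fine grid, we obtain a finite open cover $(O_l)$ of $C$ by non-empty sets such that
\begin{itemize}
\item each $O_l$ meets at most $M$ members of the cover, itself included;
\item each $O_l$ lies in one of the chosen $O(t_0)$, whose candidates we assign to it;
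\item for all candidates $v,v'$ and all $a\in F$, the function $t\mapsto\|(v^*\iota(a)v')(t)\|$ varies by less than $\delta$ on each $O_l$.
\end{itemize}
We choose a candidate $v_l$ for each $O_l$ in turn. Fix $t\in O_l$, and consider the operators $y=(\iota(a)v_j)(t)$ with $a\in F$, $j<l$ and $O_j\cap O_l\neq\emptyset$. There are at most $M|F|$ of them. By Step 1 and the choice of $N$, some candidate $v_l$ has $\|v_l(t)^*y\|<\delta$ for all of them. Then $\|v_l^*\iota(a)v_j\|<2\delta$ throughout $O_l$.

Let $(\chi_l)$ be a partition of unity on $C$ subordinate to $(O_l)$, and put $v=\sum_l\chi_l^{1/2}v_l$. This lies in $I$, since the $v_l$ vanish off $C$. As $(\sum_l\chi_l^{1/2})^2\le M$, the two norms in the statement are at most $(1+2M)\delta$ and $M^{1/2}\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abs}]
Let $\pi_\infty$ be the infinite repeat of $\pi\oplus0$ on $(\cF\oplus I)^\infty\cong I$. It is subordinate, and $\pi_\infty\oplus\pi$ is unitarily equivalent to $\pi_\infty$. It therefore suffices to find an isometry $S\in M(I)$ with $\iota(a)S\equiv S\pi_\infty(a)$ for all $a$, since this makes $\pi_\infty$ a direct summand of $\iota$ modulo compacts.

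Choose a strictly positive $g\in I$, and increasing finite sets $F_j=F_j^*$, containing $1$, with dense union in $A^+$. A quasicentral approximate unit yields positive $h_j\in I$, $j\ge1$, with $\sum h_j^2=1$ strictly and $\sum h_j\pi_\infty(a)h_j\equiv\pi_\infty(a)$ for all $a$ \cite{arv}. By Lemma \ref{le:local}, we can choose $v_j\in I$ successively so that
\[
\|v_j^*\iota(a)v_j-h_j\pi_\infty(a)h_j\|,\quad\|v_i^*\iota(a)v_j\|,\quad\|gv_j\|\quad<\ 8^{-j}\qquad(a\in F_j,\ i<j).
\]
The estimates for $a=1$ show that the partial sums of $\sum v_j$ are bounded and converge pointwise on $I$. The estimates for $g$ give the convergence of their adjoints. So $S_0=\sum v_j$ is a multiplier. Summing the errors gives
\[
\|S_0^*S_0-1\|\le\sum_j(2j-1)8^{-j}<1,\qquad S_0^*\iota(a)S_0\equiv\pi_\infty(a)\quad(a\in A^+).
\]
Thus $S=S_0(S_0^*S_0)^{-1/2}$ is an isometry with $S\equiv S_0$. For $y=\iota(a)S-S\pi_\infty(a)$, expanding $y^*y$ shows that $y^*y\in I$, and hence $y\in I$.
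\end{proof}

The map $(\iota,q)$ identifies $A$ with the pullback of $M(I)$ and $Q$ over $M(I)/I$. So a unitary $u\in\fD(\iota)$ defines an automorphism $\theta_u$ of $A$ by
\[
\iota\theta_u=\Ad u\circ\iota,\qquad q\theta_u=q.
\]
It acts trivially on $\Prim A$.

\section{Classification}\label{se:class}

Throughout this section $X$ is a saturated layered space.

\begin{theorem}\label{th:class}
Let $A$ and $B$ be solvable with spectrum $X$, and let $\kappa\in KK(X;A,B)$.
\begin{enumerate}
\item[(1)] If $A$ and $B$ are stable, then $\kappa$ is the class of an isomorphism over $X$ if and only if it is layerwise Morita.
\item[(2)] If $A$ and $B$ are basic, then $\kappa$ is the class of an isomorphism over $X$ if and only if it is layerwise Morita and $\kappa[1]=[1]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:range}
Let $P$ be admissible over $X$. For each $k$, let $C_k$ be a stable continuous-trace algebra with spectrum $T_k$, and let $\epsilon_k\in KK(T_k;P(T_k),C_k)$ be invertible.
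\begin{enumerate}
\item[(1)] There are a stable solvable algebra $A$ with spectrum $X$ and layers $C_k$, and an invertible $\kappa\in KK(X;P,A)$, such that $\kappa_k=\epsilon_k$ for all $k$.
\item[(2)] Suppose that $P$ is basic and that $\epsilon_r$ is the stabilization $C(T_r)\to C(T_r)\otimes\cK$. Then there are a basic algebra $A$ with spectrum $X$, an invertible $\kappa\in KK(X;P,A)$ with $\kappa[1]=[1]$, and Morita equivalences between $A(T_k)$ and $C_k$ that carry $\kappa_k$ to $\epsilon_k$.
\end{enumerate}
\end{theorem}

The conditions in Theorem \ref{th:class} are clearly necessary. We prove the stable statements first and deduce the unital ones from them.

\subsection{Stable algebras}

Put $T=U_0$ and $Y=X\setminus T$. For algebras concentrated over $T$, or over $Y$, the $KK$-groups over $X$ agree with those over $T$, or over $Y$. The following is the inductive step.

\begin{proposition}\label{pr:step}
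Let $A$ and $B$ be stable and solvable with spectrum $X$, and let $\kappa\in KK(X;A,B)$. Suppose that the restrictions of $\kappa$ to $T$ and to $Y$ are the classes of isomorphisms $\psi:A(T)\to B(T)$ and $\phi:A(Y)\to B(Y)$. Then $\kappa$ is the class of an isomorphism $A\to B$ over $X$ that induces $\phi$.
\end{proposition}
\begin{proof}
Use $\psi$ and $\phi$ to regard $A$ and $B$ as extensions of the same $Q$ by the same $I$. Write $i_A,q_A,\tau_A,\delta_A$ for the inclusion, quotient map, Busby map and class of the first extension, and similarly for the second. Since $I=I(T)$ and $Q(T)=0$, every equivariant representation of $I$ on a Hilbert $Q$-module vanishes. Hence
\begin{equation}\label{eq:orth}
KK^*(X;I,Q)=0.
\end{equation}

{\bf Step 1: Some isomorphism exists.} By \eqref{eq:orth}, $\kappa$ extends to a morphism between the exact triangles of $A$ and $B$. Restricting to $T$ and to $Y$ shows that the other two components of this morphism are the identities of $I$ and $Q$. Therefore $\delta_A=\delta_B$.

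By (K2), $\tau_A$ and $\tau_B$ become unitarily equivalent after equivariant representations of $Q$ are added. Theorem \ref{th:abs}, applied to $A$ and to $B$, removes these summands. So a unitary in $M(I)$ conjugates $\tau_A$ to $\tau_B$. It gives an isomorphism $\alpha_0:A\to B$ that is the identity on $Q$ and inner on $I$, and hence is an isomorphism over $X$.

{\bf Step 2: The error in its class.} We have $q_B\circ(\kappa-[\alpha_0])=0$, so $\kappa-[\alpha_0]=i_B\circ y$ with $y\in KK(X;A,I)$. Moreover $i_B\circ y\circ i_A=0$. By \eqref{eq:orth}, composition with $i_B$ is injective on $KK(X;I,I)$, so $y\circ i_A=0$. Thus
\[
\kappa-[\alpha_0]=i_B\circ x\circ q_A\qquad\text{for some }x\in KK(X;Q,I).
\]

{\bf Step 3: Correcting the error.} By (K3), write $x=\langle w,\pi\rangle$. Take $V$ as in Theorem \ref{th:abs} for $\pi q_A$, and put $u=V(1\oplus w)V^*\in\fD(\iota)$. The automorphisms $\theta_u$ and $\id$ of $A$ agree modulo $I$, so
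\[
[\theta_u]-[\id]=i_A\circ[\iota\theta_u,\iota]=i_A\circ\langle u,\iota\rangle.
\]
Since $V^*\iota V\equiv\iota\oplus\pi q_A$, we get
\[
\langle u,\iota\rangle=\langle1\oplus w,\iota\oplus\pi q_A\rangle=x\circ q_A.
\]
Hence $\alpha_0\theta_u$ has class $[\alpha_0]+i_B\circ x\circ q_A=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}(1)]
Induct on $r$. The restriction of $\kappa$ to $T$ is the class of an isomorphism by hypothesis, and the restriction to $Y$ is one by induction. Apply Proposition \ref{pr:step}.
\end{proof}

For the range theorem we need enough equivariant representations.

\begin{lemma}\label{le:full}
Let $Q$ be solvable with spectrum $Y$, and let $I$ have continuous trace and spectrum $T$. There is an equivariant representation $\pi$ of $Q$ on a Hilbert $I$-module such that $\pi(Q(W))(t)\ne0$ for every open $W\subseteq Y$ and every $t\in T\cap W^\uparrow$.
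\end{lemma}
\begin{proof}
For $t\in T$, let $\Sigma_t$ be the weak$^*$ compact convex set of positive functionals of norm at most $1$ that factor through $Q(\overline{\{t\}}\cap Y)$. It is the closed convex hull of $0$ and the pure states it contains. An open set of pure states has an open image $W$ in $Y$ \cite[3.4.11]{dix}, and it meets $\Sigma_t$ exactly when $t\in W^\uparrow$. By saturation, $t\mapsto\Sigma_t$ is therefore lower semicontinuous.

By Michael's theorem \cite{mic}, every element of every $\Sigma_t$ lies on a continuous selection. The GNS construction turns a selection into an equivariant representation on a Hilbert $C_0(T)$-module. For each $W$ in a countable base of $Y$, countably many selections suffice to have one that is non-zero on $Q(W)$ at any given point of $T\cap W^\uparrow$. Take the direct sum of all these representations, and tensor with $I$ over $C_0(T)$.
\end{proof}

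\begin{proof}[Proof of Theorem \ref{th:range}(1)]
By induction we have a solvable algebra $Q$ with spectrum $Y$ and a suitable invertible $\kappa_Y\in KK(Y;P(Y),Q)$. Put $I=C_0$. If $\delta_P$ is the class of the extension $P(T)\to P\to P(Y)$, set
\[
\delta=\epsilon_0\circ\delta_P\circ\kappa_Y^{-1}\in KK^1(X;Q,I).
\]
Represent $\delta$ by a Busby map as in (K2), and add the infinite repeat of the representation $\pi$ from Lemma \ref{le:full}. The class is unchanged. Let $A$ be the resulting extension, and $\sigma:Q\to M(I)$ the equivariant lift of its Busby map.

As a set, $\Prim A=T\sqcup Y=X$. A subset $O\sqcup W$ is open in $\Prim A$ exactly when $O$ is open in $T$, $W$ is open in $Y$, and every $b\in Q(W)$ has a lift in $A$ that vanishes on $T\setminus O$. If $O\sqcup W$ is open in $X$, then $\sigma$ provides such lifts. Conversely, let $O\sqcup W$ be open in $\Prim A$, and let $t\in T\cap W^\uparrow$. For some $b\in Q(W)$ the operator $\sigma(b)(t)$ is not compact, so no lift of $b$ vanishes at $t$. Hence $t\in O$. This shows that $O\sqcup W=O\cup W^\uparrow$, which is open in $X$.

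So $A$ is solvable with spectrum $X$, and its extension class is $\delta$. By (K1), the pair $(\epsilon_0,\kappa_Y)$ extends to an isomorphism of exact triangles, whose middle component is the required $\kappa$. Finally, replace $A$ by $A\otimes\cK$.
\end{proof}

\subsection{Unital algebras}

We encode the unit in the spectrum. For a unital algebra $A$ over a compact space $X$, put
\[
cA=\{f\in C([0,1],A):f(0)\in\bC1\}.
\]
This is an algebra over the cone $cX=\{*\}\sqcup((0,1]\times X)$, in which the sets $\{*\}\cup((0,s)\times X)$ form a neighborhood base at $*$.

If $A$ is basic, then $cA$ is solvable with spectrum $cX$. The layers are $(0,1]\times T_k$ for $k<r$, and $cT_r$. This layering is saturated. The only new case to check is a neighborhood of $*$ in $cT_r$, and its generizations contain some $(0,s)\times X$ because $T_r^\uparrow=X$.

\begin{lemma}\label{le:cone}
Let $A$ and $B$ be unital algebras over a compact space $X$. Let $\cE$ be a Morita equivalence from $A$ to $B$ over $X$ whose class in $K_0(B)$ is $[1]$. Then some element of $KK(cX;cA,cB)$ sends $[1]$ to $[1]$ and restricts over $(0,1]\times X$ to the constant family $\id\otimes[\cE]$.
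\end{lemma}
\begin{proof}
The $B$-module $\cE$ is full, finitely generated and projective, so we can identify $\cE^\infty$ with $\ell^2(B)$. The diagonal action $\phi$ of $A$ and the backward shift $F$ of $\cE^\infty$ form a Kasparov cycle for $[\cE]$. Let $F_0$ be the standard backward shift of $\ell^2(B)$. Then $FF_0^*$ is unitary modulo compacts and has index zero. It is therefore a compact perturbation of a unitary $u$ \cite{min}.

It follows that $[\cE]$ is also represented by the unital equivariant representations $\phi_+=\phi$ and $\phi_-=u^*\phi u$ on $\ell^2(B)$, together with the scalar operator $F_0$. Being unital, $\phi_\pm$ can be applied pointwise to give representations of $cA$ on $\ell^2(cB)$. With $F_0$, which has index $[1]$, they form the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}(2)]
By part (1), $\kappa$ is the class of a Morita equivalence over $X$, to which Lemma \ref{le:cone} applies. The resulting class over $cX$ is layerwise Morita. For the lower layers this is the hypothesis. On the top layer the class lies in $K^0(cT_r)$, and it equals $1$ because it preserves the unit.

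By part (1) again, this class comes from an isomorphism $\alpha:cA\otimes\cK\to cB\otimes\cK$ over $cX$. Let $e\in\cK$ be a rank-one projection. Then $\alpha(1\otimes e)$ is a path of projections in $B\otimes\cK$ starting at $1\otimes e'$, with $e'$ of rank one. So the fibre $\alpha_1:A\otimes\cK\to B\otimes\cK$ maps $1\otimes e$ to a projection unitarily equivalent to $1\otimes e$. After an inner correction, $\alpha_1$ restricts to an isomorphism $A\to B$ of class $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}(2)]
Apply part (1) to $cP$ over $cX$, using $\id\otimes\epsilon_k$ on the lower layers and the stabilization on the top layer. We obtain a solvable algebra $E$ and an invertible $\tilde\kappa\in KK(cX;cP,E)$. The map $cX\to[0,1]$ makes $E$ a $C[0,1]$-algebra with fibre $\cK$ at $0$. A rank-one projection in that fibre lifts to a projection $p\in E|_{[0,s]}$ for small $s>0$. After shrinking $s$, this projection is full. It has rank one on the top layer, which is connected.

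Evaluation at $0$ is an isomorphism on $K_0(cP|_{[0,s]})$, and hence, through $\tilde\kappa$, on $K_0(E|_{[0,s]})$. Therefore $[p]=\tilde\kappa[1]$. Take $A=p(s)E_sp(s)$, and let $\kappa$ be the restriction of $\tilde\kappa$ to $\{s\}\times X$.
\end{proof}

\begin{corollary}\label{cor:deform}
Let $E$ be solvable with spectrum $[0,1]\times X$, and either stable or basic. Then $E\cong C([0,1],E_0)$ over $[0,1]\times X$, where $E_0$ is the fibre at $0$.
\end{corollary}
\begin{proof}
By Dixmier--Douady theory, each layer of $E\otimes\cK$ is a constant family over $[0,1]$. So the evaluation $E\to E_0$ is invertible in $KK$-theory over each $T_k$, and hence over $X$ by the five lemma. Under \eqref{eq:adj}, its inverse becomes a layerwise Morita class from $C([0,1],E_0)$ to $E$. This class preserves the unit if there is one. Apply Theorem \ref{th:class}.
\end{proof}

Neither saturation nor the hypothesis on the top layer can be omitted from Theorem \ref{th:class}.

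\begin{example}\label{ex:sharp}
Since $\pi_4(U(2))=\bZ/2$, there is a non-trivial rank-two vector bundle $\eta$ on $\bS^5$. It is stably trivial. As $H^2(\bS^5;\bZ)=0$, the algebra bundle $\operatorname{End}\eta$ is non-trivial as well. Its section algebra $A$ is thus not isomorphic to $B=M_2(C(\bS^5))$, although there is a Morita equivalence between them that preserves $[1]$.

Now layer the cone $c\bS^5$ by its vertex and the complement of the vertex. This layering is not saturated. The algebras $cA$ and $cB$ are solvable with this spectrum, and Lemma \ref{le:cone} gives a layerwise Morita class between them. A stable isomorphism would have to fix the vertex, the only point near which the algebras fail to have continuous trace. Near the vertex it would match the two units up to equivalence, and so trivialize $\operatorname{End}\eta$ on a small sphere. Hence $cA$ and $cB$ are not stably isomorphic.
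\end{example}

\section{Homotopic automorphisms}\label{se:inner}

\begin{theorem}\label{th:inner}
Let $A$ be solvable with saturated spectrum $X$, and either stable or unital. Every automorphism in the identity path component of $\Aut_X(A)$ is approximately inner.
\end{theorem}

The unital case follows from the stable one. Indeed, a unitary that approximately implements $\alpha\otimes\id_\cK$ almost commutes with $1\otimes e$, so its compression is close to a unitary of $A$. We therefore let $A$ be stable, and put $I=A(U_0)$ and $Q=A/I$.

Call a path $(\alpha_s)_{s\in[0,1]}$ in $\Aut_X(A)$ with $\alpha_0=\id$ {\it approximable} if, for every finite $F\subset A$ and $\varepsilon>0$, there is a norm-continuous path of unitaries $w_s\in A^+$ with $w_0=1$ and
\[
\|\alpha_s(a)-w_saw_s^*\|<\varepsilon\qquad(a\in F,\ s\in[0,1]).
\]
The requirement $w_0=1$ costs nothing, since $w_s$ can be replaced by $w_sw_0^*$ at the price of doubling $\varepsilon$.

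The next lemma uses the passage from operator homotopies to inner automorphisms due to Dadarlat and Eilers \cite{de}. For absorbing representations, Szab\'o \cite{sza} has shown how to remove the stabilizing summand that it requires. The representation $\iota$ of $A$ is not absorbing, so we remove the summand directly.

\begin{lemma}\label{le:bottom}
A path $(\gamma_s)$ with $\gamma_0=\id$ that induces the identity on $Q$ is approximable.
\end{lemma}
\begin{proof}
Put $\mathbf A=C([0,1],A)$ and $\mathbf I=C([0,1],I)$, and use the notation of Section \ref{se:abs} for this pair. We must show that $\gamma\in\Aut(\mathbf A)$ is approximately inner. The obstruction in $H^2([0,1]\times U_0;\bZ)$ to $\gamma|_{\mathbf I}$ being inner \cite[Chapter 5]{rw} vanishes, because it vanishes at $s=0$. So $\gamma=\theta_u$ for a unitary $u\in\fD(\iota)$. As $u(0)$ is central, we may arrange that $u(0)=1$.

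{\bf Step 1: A stable operator homotopy.} Dilate an equivariant completely positive lift of the Busby map of $A$ to an equivariant representation $\rho$ of $Q$ on $I\oplus\cG$, and make it constant in $s$. Then $\rho q\equiv\iota\oplus\iota'$, where $\iota'$ is the compression to the second summand. The homotopy $u(\lambda s)$, $0\le\lambda\le1$, shows that $\langle u\oplus1,\rho\rangle=0$ in $KK(X;Q,\mathbf I)$. By (K3), for some equivariant $\rho'$, the unitary $u\oplus1\oplus1$ is connected to $1$ in $\fD(\rho\oplus\rho')$.

Put $\pi=\rho\oplus\rho'$, acting on a module $\cF$ and extended $C[0,1]$-linearly. Modulo compacts,
\[
\iota\oplus\pi q\quad\text{and}\quad(\iota\oplus\iota'\oplus\rho'q)\oplus\iota
\]
differ by a permutation of summands that fixes the first. Hence $u\oplus1$ is connected to $1$ in the unitary group of $\fD(\iota\oplus\pi q)$.

{\bf Step 2: The stabilized automorphism is approximately inner.} Let $V:\mathbf I\oplus\cF\to\mathbf I$ be any unitary with $V(\iota\oplus\pi q)V^*\equiv\iota$. By Step 1, $V(u\oplus1)V^*$ is a product of exponentials $e^{ih}$ with $h=h^*\in\fD(\iota)$. We have $\theta_{e^{ih}}=\exp\partial$ for the bounded derivation $\partial(a)=i[h,\iota(a)]\in\mathbf I$ of $\mathbf A$. Let $(e_n)$ be an approximate unit of $\mathbf I$ that is quasicentral for $\mathbf A$. The derivations $i[e_nhe_n,\cdot\,]$ converge to $\partial$ boundedly and pointwise. So $\theta_{e^{ih}}$ is approximately inner, and therefore so is $\theta_{V(u\oplus1)V^*}$.

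{\bf Step 3: Removing the summand.} Introduce a second parameter $\lambda\in[0,1]$. Apply Theorem \ref{th:abs} to the algebra $C([0,1],\mathbf A)$ and the module $C_0((0,1],\cF)$, with $\pi q$ acting pointwise. We obtain a unitary $V$ with fibres
\[
V_\lambda:\mathbf I\oplus\cF\to\mathbf I\quad(\lambda>0),\qquad V_0:\mathbf I\to\mathbf I.
\]
Since $V_0\in\fD(\iota)$, we may replace $V$ by $V_0^*V$ and assume that $V_0=1$. Now $\theta_{V(u\oplus1)V^*}$ is an automorphism of $C([0,1],\mathbf A)$. Its fibre at $\lambda=0$ is $\theta_u$, and its other fibres are approximately inner by Step 2. So $\theta_u$ is a point-norm limit of approximately inner automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inner}]
We show by induction on $r$ that every path $(\alpha_s)$ starting at the identity is approximable. Let $\bar\alpha_s$ be the induced path on $Q$. By induction, there are unitary paths $\bar w_n(s)\in Q^+$ starting at $1$ such that $\Ad\bar w_n(s)\to\bar\alpha_s$, uniformly in $s$. Lift them to unitary paths $w_n(s)\in A^+$ starting at $1$.

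Let $\Lambda=(\bN\cup\{\infty\})\times[0,1]$. The formulas
\[
\bar\beta(n,s)=\Ad\bar w_n(s)^*\circ\bar\alpha_s,\qquad\bar\beta(\infty,s)=\id
\]
define an automorphism of $C(\Lambda,Q)$. It is homotopic to the identity through $\bar\beta(n,\lambda s)$. By Proposition \ref{pr:step} with $\kappa=1$, it lifts to a continuous map $\beta:\Lambda\to\Aut_X(A)$. Replace $\beta(n,s)$ by
\[
\beta(n,s)\,\beta(n,0)^{-1}\beta(\infty,0)\,\beta(\infty,s)^{-1}.
\]
This is still a lift of $\bar\beta$, and now $\beta(n,0)=\beta(\infty,s)=\id$.

The path $\gamma_n(s)=\Ad w_n(s)^*\circ\alpha_s\circ\beta(n,s)^{-1}$ starts at the identity and is trivial on $Q$. It is therefore approximable, by Lemma \ref{le:bottom}. Finally,
\[
\alpha_s=\Ad w_n(s)\circ\gamma_n(s)\circ\beta(n,s),
\]
and for large $n$ the last factor is close to the identity on any given finite set, uniformly in $s$.
\end{proof}

\section{Toeplitz algebras}\label{se:toep}

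Let $D$ be a bounded symmetric domain of rank $r$. Write $\cT=\cT(D)$, and let $X$ be its spectrum. By \cite[Theorem 4.1]{chi}, the group $G$ of automorphisms fixing $\check S$ pointwise equals $\Aut_X(\cT)$.

For compact $T$ we identify $K^{-n-1}(T)$ and $H^{1-n}(T;\bZ)$ with $K^0$ and $H^2$ of the pair $(\bS^{n+1}\times T,\mathrm{pt}\times T)$. The map $L\mapsto[L]-1$ on line bundles then embeds the second group in the first.

\begin{theorem}\label{th:toep}
\begin{enumerate}
\item[(1)] For all $n\ge0$ there is a group isomorphism
\[
\pi_n(G)\cong\bigoplus_{k=0}^{r-1}K^{-n-1}(T_k)/H^{1-n}(T_k;\bZ).
\]
\item[(2)] The identity path component of $G$ consists precisely of the approximately inner automorphisms of $\cT$.
\item[(3)] For irreducible $D$, the group $\pi_0(G)$ is trivial if $r=1$ and infinite if $r\ge2$.
\end{enumerate}
\end{theorem}

\subsection{A universal property}

We compare $\cT$ with $C(\overline D)$. Sending the face $e+D_e$ to $e$ defines a map $\overline D\to X$. It is continuous, because the preimage of a closed set $C$ is the compact set $\bigcup_{e\in C}(e+\overline{D_e})$. Over each layer it is a fibre bundle. So $C(\overline D)$ is admissible over $X$.

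Let $P$ be either $\cT$ or $C(\overline D)$. The quotient $P_e=P(\overline{\{e\}})$ is $\cT(D_e)$ in the first case and $C(\overline{D_e})$ in the second.

\begin{lemma}\label{le:yoneda}
Let $B$ be admissible over $X$. Suppose that the unital map $\bC\to P_e$ is a $KK$-equivalence whenever $e\in T_k$ and $B(T_k)\ne0$. Then $\kappa\mapsto\kappa[1]$ is an isomorphism $KK^*(X;P,B)\to K_*(B)$.
\end{lemma}
\begin{proof}
By the exact triangles of $B$ and the five lemma, we may assume that $B=B(T_k)$. Let $P_{(k)}$ be the quotient of $C(T_k,P)$ by the ideal of functions whose value at each $e$ maps to zero in $P_e$. By $K$-homogeneity, it is the section algebra of a locally trivial bundle over $T_k$ with fibres $P_e$.

A representation of $P$ on a Hilbert $B$-module is equivariant exactly when its fibre at each $e\in T_k$ factors through $P_e$. Equivalently, its $C(T_k)$-linear extension factors through $P_{(k)}$. Hence
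\[
KK^*(X;P,B)=KK^*(T_k;P_{(k)},B).
\]
By Dadarlat's theorem \cite{dad}, a fibrewise $KK$-equivalence between nuclear continuous fields over a finite-dimensional compact metrizable space is a $KK$-equivalence over that space. This applies to the unital map $C(T_k)\to P_{(k)}$. It remains to note that $KK^*(T_k;C(T_k),B)=K_*(B)$.
\end{proof}

\begin{proposition}\label{pr:contr}
The unital map $\bC\to\cT(D)$ is a $KK$-equivalence. Consequently $KK^*(X;\cT,B)\cong K_*(B)$, by evaluation at $[1]$, for every admissible $B$.
\end{proposition}
\begin{proof}
We induct on the rank. If $D$ is a point then $\cT=\bC$. Otherwise, put $Y=X\setminus\{0\}$. The induction hypothesis and the convexity of faces show that Lemma \ref{le:yoneda} applies, for both choices of $P$, to every admissible $B$ concentrated over $Y$. For such $B$ we have $KK(X;P,B)=KK(Y;P(Y),B)$.

Thus $\cT/\cK$ and $C(\partial D)$ both represent the functor $K_0$ on admissible algebras over $Y$, with universal element $[1]$. They are therefore $KK$-equivalent by a class that preserves the unit. As $\partial D$ is an odd-dimensional sphere,
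\[
K_0(\cT/\cK)=\bZ[1],\qquad K_1(\cT/\cK)\cong\bZ.
\]
We will find a Fredholm matrix over $\cT$ of index $\pm1$. The six-term sequence then gives $K_0(\cT)=\bZ[1]$ and $K_1(\cT)=0$, and the universal coefficient theorem for type I algebras finishes the proof.

Choose orthonormal coordinates $z_j$ on $Z$, and let $\varepsilon_j$ be exterior multiplication by the $j$-th basis vector on $\bigwedge Z$. Put
\[
c(z)=\sum_j(z_j\varepsilon_j+\bar z_j\varepsilon_j^*),\qquad d=\sum_jT_{z_j}\otimes\varepsilon_j.
\]
Then $d+d^*$ is the Toeplitz operator with matrix symbol $c$, and $c(z)c(w)+c(w)c(z)=2\operatorname{Re}\langle z,w\rangle$. Since $Z_0(e)\perp e$, it follows that
\[
\sigma_e(d+d^*)\,c(e)+c(e)\,\sigma_e(d+d^*)=2\langle e,e\rangle.
\]
So the self-adjoint operator $\sigma_e(d+d^*)$ is invertible for every $e\ne0$. Hence $d+d^*$ is invertible modulo $\cK$.

Homogeneous polynomials of different degrees are orthogonal in $H^2(\check S)$. The complex defined by $d$ is thus the orthogonal sum of the finite-dimensional graded pieces of the Koszul complex of the polynomial ring. That complex has one-dimensional cohomology. So $\ker(d+d^*)$ is a line, and the part of $d+d^*$ that maps even forms to odd forms has index $\pm1$.
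\end{proof}

\subsection{Automorphisms trivial on the Shilov boundary}

Let $\Lambda$ be a parameter space, and let $B$ be the section algebra of a locally trivial bundle over $\Lambda$ with fibre $\cT$ and structure group $G$. It is basic with spectrum $\Lambda\times X$, and it is admissible over $X$. By \eqref{eq:adj} and Proposition \ref{pr:contr}, there is a unique class
\[
\kappa_B\in KK(\Lambda\times X;C(\Lambda,\cT),B)\qquad\text{with}\qquad\kappa_B[1]=[1].
\]
By uniqueness, $\kappa_B$ is compatible with pullback along maps of parameter spaces. For the same reason, its restriction over a point $\lambda$ is the class of any isomorphism $\cT\to B_\lambda$ over $X$.

The $k$-th component of $\kappa_B$ is therefore an element of $K_0(B(\Lambda\times T_k))$ that has rank one at every point. Such an element can exist only if the Dixmier--Douady class of the layer vanishes. Indeed, up to sign, that class is the image of $1$ under the third differential of the spectral sequence for twisted $K$-theory \cite{as}. (That statement concerns finite complexes, and passes to compact metrizable spaces by continuity.) Trivializing the layer, we obtain a rank-one element
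\[
\omega_k(B)\in K^0(\Lambda\times T_k),
\]
which is well defined up to multiplication by a line bundle.

\begin{lemma}\label{le:bundle}
The bundle is trivial if and only if $\omega_k(B)$ is the class of a line bundle for every $k<r$.
\end{lemma}
\begin{proof}
A trivialization is the same as an isomorphism $C(\Lambda,\cT)\to B$ over $\Lambda\times X$, and the class of any such isomorphism is $\kappa_B$. The top component of $\kappa_B$ is the identity, since it preserves the unit. Now apply Theorem \ref{th:class}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:toep}]
{\bf Step 1: The invariant.} A based map $\alpha:\bS^n\to G$ defines, by clutching, a bundle $B_\alpha$ over $\bS^{n+1}$. Over the base point, $\omega_k(B_\alpha)$ is a line bundle. After twisting by its inverse we can write
\[
\omega_k(B_\alpha)=1+x_k,\qquad x_k\in K^{-n-1}(T_k).
\]
Products vanish in the reduced $K$-theory of a suspension. So the remaining ambiguity in $x_k$ is exactly the addition of an element of $H^{1-n}(T_k;\bZ)$.

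The map $[\alpha]\mapsto(x_k)_{k<r}$ is a homomorphism, by naturality for the pinch map $\bS^{n+1}\to\bS^{n+1}\vee\bS^{n+1}$. If all $x_k$ vanish in the quotient groups, then $B_\alpha$ is trivial by Lemma \ref{le:bundle}, and so $\alpha$ is null-homotopic. The homomorphism is therefore injective.

{\bf Step 2: Surjectivity.} Let $x_k\in K^{-n-1}(T_k)$ be given for $k<r$. Apply Theorem \ref{th:range}(2) to $P=C(\bS^{n+1},\cT)$, taking for $\epsilon_k$ the multiplication by the unit $1+x_k$. We obtain a basic algebra $B$ with spectrum $\bS^{n+1}\times X$, and a unit-preserving class $\kappa$ from $P$ to $B$ with components $1+x_k$.

On a closed hemisphere $\Delta$, every $x_k$ restricts to zero. By Theorem \ref{th:class}(2), the restriction of $B$ to $\Delta\times X$ is isomorphic to $C(\Delta,\cT)$. Hence $B\cong B_\alpha$ for some $\alpha:\bS^n\to G$, which we may take to be based. Since $\kappa=\kappa_B$, the invariant of $\alpha$ is $(x_k)$. This proves (1).

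{\bf Step 3: Approximately inner automorphisms.} The identity path component consists of approximately inner automorphisms, by Theorem \ref{th:inner}. For the converse, first let $\alpha=\Ad u$. Its mapping torus $B_\alpha$ is Morita equivalent to $C(\bS^1,\cT)$ over $\bS^1\times X$, through the bimodule
\[
\{f\in C([0,1],\cT):f(1)=f(0)u^*\}.
\]
Since $K_1(\cT)=0$, evaluation at the base point is injective on $K_0(B_\alpha)$. So this Morita equivalence preserves $[1]$, and its class is $\kappa_{B_\alpha}$. The invariant of $\alpha$ therefore vanishes.

Next, suppose that $\alpha_j\to\alpha$ in $G$. The mapping tori form one bundle over $(\bN\cup\{\infty\})\times\bS^1$. A $K$-theory class on $(\bN\cup\{\infty\})\times\bS^1\times T_k$ is eventually constant in the first variable. So $\alpha_j$ and $\alpha$ have the same invariant for large $j$. Limits of inner automorphisms thus have vanishing invariant, and lie in the identity path component by Step 1. This proves (2).

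{\bf Step 4: Irreducible domains.} The summand with $k=0$ in $\pi_0(G)$ vanishes, since $T_0$ is a point. This settles the case $r=1$. If $r\ge2$, then $T_1$ occurs in the sum. It is a circle bundle over the projectivized cone of rank-one elements of $Z$, which is a compact complex manifold of positive dimension. So $T_1$ is a closed orientable manifold of odd dimension at least $3$. By the Chern character, its top cohomology gives an element of infinite order in $K^1(T_1)/H^1(T_1;\bZ)$.
\end{proof}

\appendix
\section{Numerical examples}\label{se:app}

Table \ref{tab:ex} evaluates $G/\overline{\mathrm{Inn}}$ for three families of domains.

For the polydisc of dimension $m$, the manifold $T_k$ consists of $\binom mk$ tori of dimension $k$. Each contributes a free abelian group of rank $2^{k-1}-k$.

For the Lie ball $IV_m$, which has rank two, $T_1$ is the Stiefel manifold of orthonormal $2$-frames in $\bR^m$. For even $m$, its integral cohomology is $\bZ$ in degrees $0$, $m-2$, $m-1$ and $2m-3$, and zero otherwise. For odd $m$, it is $\bZ$ in degrees $0$ and $2m-3$, it is $\bZ/2$ in degree $m-1$, and it is zero otherwise. In both cases the Atiyah--Hirzebruch spectral sequence degenerates.

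\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
domain & $G/\overline{\mathrm{Inn}}$\\ \hline
ball & $0$\\ \hline
$IV_m$, $m\ge3$ odd & $\bZ$\\ \hline
$IV_m$, $m\ge4$ even & $\bZ^2$\\ \hline
polydisc of dimension $m$ & free abelian of rank $\sum_{k=1}^{m-1}\binom mk(2^{k-1}-k)$\\ \hline
\end{tabular}
\caption{Automorphisms fixing $\check S$, modulo approximately inner ones}
\label{tab:ex}
\end{table}

\end{document}
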